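\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Sofic amalgams over amenable subgroups, without quasi-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elek and Szab\'o, and independently P\u{a}unescu, proved that a free product
of sofic groups amalgamated over an amenable subgroup is sofic. We give a
short proof from the definitions. It uses one F\o lner set, a random linear
order, and an explicit formula for the approximating permutations.
\end{abstract}

\section{Introduction}

\begin{theorem}[Elek--Szab\'o {\cite[Theorem 1]{ES11}}, P\u{a}unescu \cite{Pa}]
Let $G$ and $H$ be sofic groups with a common amenable subgroup $A$. Then
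$G*_AH$ is sofic. The same holds for the free product of any family of sofic
groups amalgamated over a common amenable subgroup.
\end{theorem}

None of the groups is assumed to be finitely generated or countable.

\paragraph{Previous proofs.}
Elek and Szab\'o \cite{ES06} proved the case $A=1$. Collins and Dykema
\cite{CD} treated monotileably amenable $A$, using quasi-tilings and moment
estimates for random permutation matrices. I know of four proofs of the
general case.
\begin{itemize}
\item Elek and Szab\'o \cite{ES11} start from a version for sofic
approximations of the Ornstein--Weiss quasi-tiling theorem \cite{OW}. They
equalize the frequencies of the tiles by a compactness argument, and then glue
along a pair of partitions whose incidence graph has large girth.
\item P\u{a}unescu \cite{Pa} combines the soficity of Bernoulli shifts, the
Connes--Feldman--Weiss theorem \cite{CFW}, and the uniqueness of sofic
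embeddings of a hyperfinite equivalence relation.
\item Dykema, Kerr and Pichot \cite{DKP} use quasi-tilings and free
probability, in the course of computing sofic dimension.
\item Popa \cite{Po} uses \cite{CFW} and incremental patching in
ultraproducts of finite factors.
\end{itemize}
Each proof uses a structure theorem (quasi-tiling or hyperfiniteness) to match
the approximation of $A$ coming from $G$ with the one coming from $H$.

\paragraph{What is new.}
The contribution of this note is a proof that needs no such structure theorem.
Given approximations $X$ of $G$ and $Y$ of $H$, we make both groups act
approximately on $X\times Y$, in such a way that \emph{both restrict to the
diagonal action of $A$}. Nothing then remains to be matched. The only input is
an almost equivariant map from each of $X$ and $Y$ to $A$, which we get by
taking a minimum in a random order (Lemma~\ref{root}). A third coordinate
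makes alternating words act almost freely. The whole construction is
formulas \eqref{UV} and \eqref{ab} below. Amenability is used only through
F\o lner's condition, and no result on sofic groups is quoted. In particular,
the conjugacy theorem for approximations of amenable groups
\cite[Theorem 2]{ES11} is neither used nor reproved.

\paragraph{Credit for the ingredients.}
Comparing two sets through their minima in a random order is Broder's
min-hash \cite{Br}. Related random partitions appear in \cite{CKR} and, for
amenable groups, in \cite{BLPS}. The change of variables that turns an action
on one factor into a diagonal action is the one behind Fell's absorption
principle. Letting both factors of an amalgam act on one product set goes back
to Neumann's permutational products \cite{Ne}. Lemma~\ref{free} is the
classical proof that free groups are residually finite. It plays the role of
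the large-girth partitions in \cite{ES06,ES11}.

\section{Definitions and two lemmas}

A \emph{model} of a group $G$ is a nonempty finite set $X$ together with a map
$G\to\Sym(X)$, not necessarily a homomorphism. We write $gx$ for the image of
$x$ under the permutation assigned to $g$, and $Ex=\{gx:g\in E\}$. For a
finite set $E\subseteq G$, call a point $x$ \emph{$E$-good} if
\[
g(g'x)=(gg')x\ \text{ for all } g,g'\in E,
\qquad\text{and}\qquad g\mapsto gx \text{ is injective on } E .
\]
If $1\in E$ and $x$ is $E$-good, then $1(1x)=1x$. Hence $1x=x$, and $gx\ne x$
for $g\in E\setminus\{1\}$.

The group $G$ is \emph{sofic} if for every finite $E\subseteq G$ and every
$\eps>0$ it has a model in which all but a fraction at most $\eps$ of the
points are $E$-good. This is the usual definition by the Hamming metric, with
the finitely many exceptional sets merged into one.

A group $A$ is \emph{amenable} if for every finite $S\subseteq A$ and every
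$\eps>0$ there is a nonempty finite $F\subseteq A$ with
$\sum_{a\in S}|F\sd Fa|\le\eps|F|$.

If $A$ is finite and acts freely on $X$, we can choose a root $r(x)$ in each
orbit $Ax$, and let $p(x)\in A$ be the element that carries $x$ to its root.
The first lemma is the approximate form of this choice.

\begin{lemma}\label{root}
Let $A$ be a subgroup of a sofic group $G$, let $K\subseteq G$ be finite with
$1\in K$, and let $\eps>0$. Suppose that $F\subseteq A$ is a nonempty finite
set with
\begin{equation}\label{folner}
\sum_{a\in K\cap A}|F\sd Fa|\le\eps|F| .
\end{equation}
Then there are a model $X$ of $G$ and a map $p\colon X\to F$ such that,
writing $r(x)=p(x)x$, all but a fraction at most $2\eps$ of the points
$x\in X$ satisfy:
\begin{enumerate}
\item[\rm(a)] $x$ is $(K\cup FK)$-good;
\item[\rm(b)] $r(gx)\ne r(x)$ for all $g\in K\setminus A$;
\item[\rm(c)] $r(ax)=r(x)$ and $p(ax)\,a=p(x)$ for all $a\in K\cap A$.
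\end{enumerate}
\end{lemma}

\begin{proof}
Take a model $X$ in which (a) fails for at most $\eps|X|$ points. Given a
linear order on $X$, choose $p(x)\in F$ so that
\[
r(x)=p(x)x=\min Fx .
\]
Let $x$ satisfy (a), and let $g\in K$. Then $F(gx)=(Fg)x$, so
$r(gx)=\min\,(Fg)x$. Moreover $e\mapsto ex$ is injective on
$F\cup Fg\subseteq FK$.

If $g\notin A$, then $F$ and $Fg$ lie in different cosets of $A$. So $Fx$ and
$(Fg)x$ are disjoint, and (b) holds for every order.

Now let $g=a\in A$. If the least point of $(F\cup Fa)x$ lies in $(F\cap Fa)x$,
then $r(ax)=r(x)$. This says that $(p(ax)a)x=p(x)x$, so $p(ax)a=p(x)$ by
injectivity. For a uniformly random order, the least point of $(F\cup Fa)x$ is
uniformly distributed on that set. It therefore lies outside $(F\cap Fa)x$
with probability
\[
\frac{|F\sd Fa|}{|F\cup Fa|}\le\frac{|F\sd Fa|}{|F|}.
\]
By \eqref{folner}, the expected number of points that satisfy (a) but not (c)
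is at most $\eps|X|$. Fix an order for which this number is at most $\eps|X|$.
\end{proof}

\begin{lemma}\label{free}
For every finite set $I$ and every $n\ge1$ there is a finite group $Q$ with
elements $t_i$ $(i\in I)$ such that no nonempty reduced word of length at most
$2n$ in the $t_i^{\pm1}$ equals $1$.
\end{lemma}

\begin{proof}
Let $B$ be the ball of radius $2n$ about $1$ in the free group on $I$, and let
$Q=\Sym(B)$. Left multiplication by $i\in I$ is an injection
$B\cap i^{-1}B\to B$. Extend it to a permutation $t_i$ of $B$. A reduced word
$w\in B$, evaluated at the $t_i$, sends the point $1$ to the point $w$.
\end{proof}

\section{Proof of the theorem}

Regard $G$ and $H$ as sets with $G\cap H=A$.

\paragraph{The construction.}
Fix a finite set $K\subseteq G\cup H$ containing $1$, and an integer $n\ge1$.
Choose $F\subseteq A$ satisfying \eqref{folner} with $\eps=1/n$. Apply
Lemma~\ref{root}, with this same $F$, to $(G,K\cap G)$ and to $(H,K\cap H)$.
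This gives a model $X$ of $G$ and a model $Y$ of $H$. We take them to be
disjoint, and use the letters $p$ and $r$ for the maps on both. Each element
of $A$ permutes both $X$ and $Y$. Take $Q$ and the $t_i$ from Lemma~\ref{free}
with $I=X\sqcup Y$.

Let $Z=X\times Y\times Q$, and define
\begin{equation}\label{UV}
U(x,y,q)=\bigl(x,\ p(x)y,\ t_{r(x)}q\bigr),\qquad
V(x,y,q)=\bigl(p(y)x,\ y,\ t_{r(y)}q\bigr).
\end{equation}
These are permutations of $Z$: the map $U$ permutes each slice on which $x$ is
constant, and $V$ permutes each slice on which $y$ is constant. For $g\in G$
and $h\in H$ put
\begin{equation}\label{ab}
\alpha(g)=U^{-1}\circ(g\times\id\times\id)\circ U,\qquad
\beta(h)=V^{-1}\circ(\id\times h\times\id)\circ V .
\end{equation}
Explicitly,
\begin{equation}\label{explicit}
\begin{aligned}
\alpha(g)(x,y,q)&=\bigl(gx,\ y',\ t_{r(gx)}^{-1}t_{r(x)}\,q\bigr),
 &&\text{where } p(gx)y'=p(x)y,\\
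\beta(h)(x,y,q)&=\bigl(x',\ hy,\ t_{r(hy)}^{-1}t_{r(y)}\,q\bigr),
 &&\text{where } p(hy)x'=p(y)x.
\end{aligned}
\end{equation}
The equations on the right determine $y'$ and $x'$ uniquely.

Call $z=(x,y,q)$ \emph{regular} if $x$ and $y$ satisfy (a)--(c) in their
respective models. The fraction of points of $Z$ that are not regular is at
most $4/n$. We check three properties.

\paragraph{(i) Multiplicativity.}
\emph{If $z$ is regular and $g,g'\in K\cap G$, then
$\alpha(g)\alpha(g')z=\alpha(gg')z$. The same holds for $\beta$ on $K\cap H$.}

This follows from \eqref{ab}, because the first coordinate of $Uz$ is $x$, and
$g(g'x)=(gg')x$ by (a). The argument for $\beta$ is symmetric.

\paragraph{(ii) Agreement on $A$.}
\emph{If $z=(x,y,q)$ is regular and $a\in K\cap A$, then}
\[
\alpha(a)z=(ax,ay,q)=\beta(a)z .
\]

Since $p(ax)\in F$, property (a) for $y$ and property (c) for $x$ give
\[
p(ax)(ay)=\bigl(p(ax)a\bigr)y=p(x)y .
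\]
So $y'=ay$ in \eqref{explicit}. The coordinate $q$ is unchanged because
$r(ax)=r(x)$. The argument for $\beta$ is symmetric.

\paragraph{(iii) Alternating words.}
\emph{Let $1\le k\le n$, and let $w_1,\dots,w_k\in K$ lie alternately in
$G\setminus A$ and $H\setminus A$, starting in either. Let $\pi_j$ be
$\alpha(w_j)$ or $\beta(w_j)$ accordingly. Then $\pi_k\cdots\pi_1$ fixes at
most a fraction $4k/n$ of the points of $Z$.}

For $z_0\in Z$ put $z_j=\pi_jz_{j-1}$. The $\pi_j$ are permutations, so
$z_0,\dots,z_{k-1}$ are all regular except for a fraction at most $4k/n$ of
the starting points $z_0$. Suppose that they are all regular. By
\eqref{explicit} and (b), step $j$ multiplies the $Q$-coordinate on the left
by $t_{v_j}^{-1}t_{u_j}$ for some $u_j\ne v_j$. Both indices lie in $X$ if
$w_j\in G$, and both lie in $Y$ if $w_j\in H$. In total the $Q$-coordinate is
multiplied by
\[
\bigl(t_{v_k}^{-1}t_{u_k}\bigr)\cdots\bigl(t_{v_1}^{-1}t_{u_1}\bigr).
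\]
There is no cancellation inside a bracket, since $u_j\ne v_j$. There is none
between adjacent brackets, since $X$ and $Y$ are disjoint. So this is a
reduced word of length $2k\le 2n$. It is nontrivial in $Q$ by
Lemma~\ref{free}, and hence $z_k\neq z_0$.

\paragraph{Conclusion.}
It remains to pass to the limit in the standard way. The pairs $\lambda=(K,n)$
form a directed set, with $K$ and $n$ both increasing. Carry out the
construction for each $\lambda$, obtaining
$Z_\lambda,\alpha_\lambda,\beta_\lambda$. Let
\[
\Sigma=\Bigl(\prod_\lambda\Sym(Z_\lambda)\Bigr)\Big/N,
\]
where $N$ is the normal subgroup of families whose fraction of moved points
tends to $0$. By (i), the families $(\alpha_\lambda)$ and $(\beta_\lambda)$
define homomorphisms $G\to\Sigma$ and $H\to\Sigma$. By (ii) these agree on
$A$, so they extend to a homomorphism $\rho\colon G*_AH\to\Sigma$.

Let $1\ne w\in G*_AH$. Writing $w$ as a shortest product of elements of
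$G\cup H$ shows that either $w\in A\setminus\{1\}$, or $w=w_k\cdots w_1$ is an
alternating product as in (iii). By (ii) and (a) in the first case, and by
(iii) in the second, $\rho(w)$ has a representative whose fraction of fixed
points tends to $0$. The same is then true of every representative.

Choose a representative $(\sigma_\lambda(w))_\lambda$ of $\rho(w)$ for every
$w\in G*_AH$. This makes each $Z_\lambda$ a model of $G*_AH$. Since $\rho$ is
a homomorphism, $\sigma_\lambda(w)\sigma_\lambda(w')$ and
$\sigma_\lambda(ww')$ differ on a fraction of points that tends to $0$. If
$w\ne w'$, then $\sigma_\lambda(w)$ and $\sigma_\lambda(w')$ agree on a
fraction of points that tends to $0$, because
$(\sigma_\lambda(w)^{-1}\sigma_\lambda(w'))_\lambda$ represents
$\rho(w^{-1}w')$. So for each finite $E\subseteq G*_AH$, the fraction of
$E$-good points of $Z_\lambda$ tends to $1$. Thus $G*_AH$ is sofic.

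The case of finitely many factors follows by induction. For an arbitrary
family, every finite subset of the amalgam lies in a subgroup that is the
amalgam of finitely many of the factors, and soficity is a condition on finite
subsets. \qed

\end{document}
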